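\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\cN}{\mathcal{N}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bl}{{\boldsymbol{\lambda}}}
\newcommand{\bm}{{\boldsymbol{\mu}}}
\newcommand{\bn}{{\boldsymbol{\nu}}}
\newcommand{\br}{{\boldsymbol{\rho}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title{Multiplicity-free nilpotent orbits of cyclic quivers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all the nilpotent orbits of a cyclic or linear quiver along
which every orbit closure has trivial local intersection cohomology. They
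are those for which the roots attached to the linked pairs of segments form
a direct sum of sets of rank at most two. This extends Henderson's theorem
on two-row orbits to its exact range of validity. It also classifies the
multiplicity-free standard modules of the affine Hecke algebra of $GL_d$,
both at roots of unity and at a generic parameter.
\end{abstract}
\maketitle

\section{Introduction}
The nilpotent representations of the cyclic quiver $\Delta_n$ with a given
dimension vector fall into finitely many orbits $\O_\bm$, indexed by
multisegments $\bm$ (see \S2). We allow $n=\infty$, which gives the linear
quiver. The local intersection cohomology of the orbit closures records the
composition multiplicities of the standard modules $M_\bm$ of the affine
Hecke algebra of $GL_d$, at a parameter of order $n$ (see \S3). Henderson
\cite{tworow} proved that when $\bm$ has at most two rows, every orbit
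closure through $\O_\bm$ has trivial local intersection cohomology there.
This is the geometric form of a theorem of Graham and Lehrer \cite{gl},
which says that $M_\bm$ is then multiplicity-free.

Here we find exactly which $\bm$ have these properties, for any number of
rows and every $n$ (Theorem \ref{mainthm}). Each way of linking two rows of
$\bm$ defines a root in an affine root system of type $A$. The condition is
that these roots form a direct sum of sets of rank at most two. For two rows
it holds automatically, and we use the theorem of \cite{tworow} as the basic
case of the proof. For $n=\infty$ it says that the graph of linked segments
has no cycle of length four or more. We also show that along such an orbit,
every orbit closure is smooth or has a two-row singularity
(Theorem \ref{localthm}).

The closest earlier generalization of \cite{tworow} is Henderson's later
paper \cite{cancel}. It identifies the local intersection cohomology at an
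orbit with $k$ rows with Kazhdan--Lusztig polynomials of type
$\widetilde{A_{k-1}}$, but does not decide when these are all trivial. Much
is known about the rationally smooth points of a fixed Schubert variety.
There is the Carrell--Peterson criterion \cite{carrell}; the singular locus
is known in finite type $A$ \cite{bw,cortez,klr,manivel} and in type
$\widetilde{A_2}$ \cite{boegraham}; and the rationally smooth affine
Schubert varieties of type $A$ are classified in \cite{bc}. Our question
fixes the point instead, and concerns all the orbit closures through it.
Multiplicity one results for other induced modules, namely products of two
ladder representations, can be found in \cite{gurevich}. We know of no
earlier classification of the multiplicity-free standard modules, even for
$n=\infty$.

In \S4 we describe a transverse slice to $\O_\bm$ with an action of a torus,
and recall the results of Brion \cite{brion} which we apply to it. Section 5
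is combinatorial; its main point is that our condition passes from an orbit
to all larger orbits. In \S6 we show that certain multisegments with three
or four rows have multiplicities. The proofs of the Theorems are completed
in \S7. All varieties and modules are over $\C$.

\section{Nilpotent Orbits and Their Roots}
Let $n$ be a positive integer or $\infty$, and put $I=\Z/n\Z$, understood as
$\Z$ if $n=\infty$. Let $V$ be an $I$-graded vector space of finite
dimension $d$. For $p\in\Z$ we write $V_p$ for the component indexed by the
class of $p$, and $d_p$ for its dimension. The group
$G_V=\prod_{i\in I}GL(V_i)$ acts on
$E_V=\bigoplus_{i\in I}\Hom(V_i,V_{i-1})$, and has finitely many orbits in
the cone $\cN_V$ of nilpotent elements.

An \emph{interval} is a set $A=[a_A,b_A)=\{a_A,\dots,b_A-1\}$ of integers. A
\emph{row} (or segment) is a nonempty interval taken up to translation by
multiples of $n$. Its representatives are its \emph{lifts}, and the classes
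in $I$ of their elements are its \emph{labels}. We often use one letter for
a row and for a chosen lift. A \emph{multisegment} $\bm$ is a finite
multiset of rows, written as a direct sum in which empty summands are
ignored. An \emph{interval of $\bm$} is a lift of one of its rows. It
remembers which row it came from, so repeated rows are kept distinct.

Given $\bm$, let $V_p$ have a basis $v_{A,p}$ indexed by the intervals $A$
of $\bm$ containing $p$, where $v_{A+n,p+n}=v_{A,p}$. Define $x_\bm\in\cN_V$
by
\[ x_\bm v_{A,p}=v_{A,p-1}\quad(p>a_A),\qquad x_\bm v_{A,a_A}=0, \]
and let $\O_\bm$ be its orbit. Every nilpotent orbit arises in this way from
a unique multisegment. We write $\bm\leq\bl$ if
$\O_\bm\subseteq\overline{\O_\bl}$.

Following Zelevinsky \cite{zel}, write $A\prec B$ if
\[ a_A<a_B\leq b_A<b_B, \]
and call $A$ and $B$ \emph{linked} if $A\prec B$ or $B\prec A$.
Equivalently, $A\cup B$ is an interval and $A$, $B$ are not nested. A pair
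$A\prec B$ of intervals of $\bm$, up to simultaneous translation by
multiples of $n$, is an \emph{edge} from the row of $A$ to the row of $B$ if
these rows are distinct, and a \emph{loop} otherwise. Let $\Gamma(\bm)$ be
the graph formed by the rows and edges. Two rows are \emph{multiply joined}
if there are at least two edges between them, in either direction.

Consider the rational vector space generated by a symbol $\delta$ and
symbols $\eps_A$ for the intervals $A$ of $\bm$, subject only to
$\eps_{A+n}=\eps_A-\delta$. (If $n=\infty$, omit $\delta$ and the
relations.) The \emph{root} of an edge $A\prec B$ is $\eps_A-\eps_B$.
Distinct edges have non-proportional roots, so we identify each edge with
its root, and write $\Phi=\Phi(\bm)$ for the set of them. A \emph{circuit}
is a minimal linearly dependent subset of $\Phi$. We say that $\bm$ is
\emph{thin} if no circuit has more than three elements. By Lemma
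\ref{thinlemma} below, this means that $\Phi$ is a direct sum of sets of
rank at most two.

A row which meets a circuit lies on at least two of its edges. A cycle of
$\Gamma(\bm)$ is a circuit exactly when it lifts to a closed cycle of linked
intervals. Hence a circuit with three elements consists either of three
edges between the same two rows, or of the edges between three pairwise
linked intervals of distinct rows. We call the latter a \emph{triangle}.

\begin{example}
If $\bm$ has two rows, then $\Phi$ has rank at most two, so $\bm$ is thin.
Now let $n=2$. In $[0,5)\oplus[0,4)\oplus[0,1)^{\oplus r}$, the first two
rows are joined by four edges and every other row lies on a single edge, so
this is thin for all $r$. On the other hand, the four edges of
$[0,1)\oplus[1,2)\oplus[1,2)$ form a circuit.
\end{example}
\begin{example}
Let $n=\infty$ and $r\geq 1$. The graph of
$[1,r+1)\oplus\bigoplus_{p=0}^{r+1}[p,p+1)$ is a cycle of length $r+3$. This
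multisegment is not thin, but becomes thin when any row is deleted.
\end{example}

\section{Local Intersection Cohomology}
For $\bl\geq\bm$, put
\[ \tilde{K}_{\bl,\bm}(t)=\sum_{j\geq 0}
\dim\mathcal{H}^{2j}_{x_\bm}IC(\overline{\O_\bl})\,t^{j}. \]
Lusztig \cite[\S11]{lusztig} realized $\overline{\O_\bl}$ as an open subset
of an affine Schubert variety. Consequently it is normal
\cite[Theorem 8.2.2]{kumar}, the odd stalks vanish, and
$\tilde{K}_{\bl,\bm}$ is a Kazhdan--Lusztig polynomial, with constant term
$1$. By the monotonicity of these polynomials \cite{bmp},
\begin{equation} \label{monoeqn}
\tilde{K}_{\bl,\bm}=1\text{ and }\bm\leq\bn\leq\bl\ \Longrightarrow\
\tilde{K}_{\bl,\bn}=1.
\end{equation}
So $\tilde{K}_{\bl,\bm}=1$ if and only if $\overline{\O_\bl}$ is rationally
smooth at $x_\bm$.

Suppose $2\leq n\leq\infty$, and consider the affine Hecke algebras of the
general linear groups at a parameter $\zeta\in\C^\times$ of order $n$. Each
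row defines a one-dimensional module. Let $M_\bm$ be the module induced from
the product of these over the rows of $\bm$. Its composition factors do not
depend on the order of the rows, and are those of the geometric standard
module. Call $\bl$ \emph{aperiodic} if there is no $l$ such that all the
possible rows of length $l$ occur in $\bl$. By the work of Ginzburg and
Ariki (\cite[\S8.6]{cg}, \cite{ariki}; see \cite[\S2]{ltv} and
\cite[\S1]{cancel}), the composition factors of $M_\bm$ are simple modules
$L_\bl$ indexed by the aperiodic $\bl\geq\bm$, and
\begin{equation} \label{multeqn}
[M_\bm:L_\bl]=\tilde{K}_{\bl,\bm}(1).
\end{equation}

We can now state our main result.
\begin{theorem} \label{mainthm}
For any $n$ and any multisegment $\bm$, the following are equivalent:
\begin{enumerate}
\item $\tilde{K}_{\bl,\bm}(t)=1$ for all $\bl\geq\bm$;
\item $\bm$ is thin.
\end{enumerate}
If $2\leq n\leq\infty$, they are also equivalent to:
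\begin{enumerate}
\setcounter{enumi}{2}
\item $M_\bm$ is multiplicity-free.
\end{enumerate}
\end{theorem}
\noindent
Condition (3) only involves the aperiodic $\bl$, so its equivalence with (1)
is part of what must be proved. When $n=\infty$ the circuits are just the
cycles of $\Gamma(\bm)$, and we obtain:
\begin{corollary}
If $\zeta$ is not a root of unity, then $M_\bm$ is multiplicity-free if and
only if every cycle of $\Gamma(\bm)$, induced or not, has length three.
\end{corollary}

Call a row or interval \emph{long} if its length is at least $n$, and
\emph{short} otherwise. A thin multisegment has at most two long rows, and
they account for all its singularities:
\begin{theorem} \label{localthm}
Let $\bm$ be thin and $\bl\geq\bm$. If $\bm$ has at most one long row, then
$\overline{\O_\bl}$ is smooth at $x_\bm$. Otherwise let $\bm^\circ$ consist
of the two long rows. Then $\overline{\O_\bl}$ at $x_\bm$ is smoothly
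equivalent to $\overline{\O_{\bl^\circ}}$ at $x_{\bm^\circ}$, for some
$\bl^\circ\geq\bm^\circ$.
\end{theorem}

Duality of representations acts on intervals by the \emph{reflection}
$[a,b)\mapsto[-b,-a)$. This reverses $\prec$, and preserves the order
$\leq$, the polynomials $\tilde{K}$, thinness and aperiodicity. We will use
it to reduce the number of cases.

\section{Transverse Slices}
Fix $\bm$, with $k$ rows. Let $S\subseteq E_V$ be the affine space of those
$x$ which agree with $x_\bm$ on $v_{C,p}$ for $p>a_C$, and satisfy
\[ x\,v_{C,a_C}=\sum_{B\prec C}z_{BC}\,v_{B,a_C-1}. \]
Its origin is $x_\bm$, and it has one coordinate $z_{BC}$ for each edge or
loop. This is a graded version of the slices used in \cite{arnold,mv}. The
normal space to $\O_\bm$ at $x_\bm$ is the group $\Ext^1$ of this
representation with itself, which is the direct sum over the rows $C$ of
$V_{a_C-1}/x_\bm^{|C|}V_{b_C-1}$. This quotient has basis
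$\{v_{B,a_C-1}\mid B\prec C\}$, so $S$ is transverse to $\O_\bm$ and has
complementary dimension. A row $R$ has $\lfloor|R|/n\rfloor$ loops, whence
\begin{equation} \label{codimeqn}
\mathrm{codim}_{E_V}\O_\bm=|\Phi|+\sum_R\lfloor|R|/n\rfloor.
\end{equation}

Choose one lift $A$ of each row. Let $((t_A),u)$ in
$T=(\C^\times)^k\times\C^\times$ act on $E_V$ by
$x\mapsto u\,\gamma x\gamma^{-1}$, where $\gamma v_{A,p}=t_Au^pv_{A,p}$.
This action preserves $S$ and all nilpotent orbits, and fixes $x_\bm$.
Identifying $\eps_A$ with $t_A$ and $\delta$ with $u^n$, the weight of the
$z_{BC}$-axis is $\eps_B-\eps_C$. For a loop this is a positive multiple of
$\delta$. The one-parameter subgroup $t_A=u^{-a_A}$ has weights
$a_C-a_B>0$, so it contracts $S$ to $x_\bm$.

We need two results from \cite[\S1]{brion}. Let a torus $H$ act on a variety
$\mathcal{X}$ with a fixed point $y$. First, if $\mathcal{X}$ is rationally
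smooth at $y$, then
\begin{equation} \label{brioneqn}
\dim_y\mathcal{X}-\dim_y\mathcal{X}^H=
\sum_{H'}(\dim_y\mathcal{X}^{H'}-\dim_y\mathcal{X}^H),
\end{equation}
where $H'$ runs over the subtori of codimension one. Second, suppose that
$y$ is attractive, that a punctured neighbourhood of $y$ is rationally
smooth, that each $\mathcal{X}^{H'}$ is rationally smooth at $y$, and that
\eqref{brioneqn} holds. Then $\mathcal{X}$ is rationally smooth at $y$.

For an edge $\alpha=(B\prec C)$, let $\bm_\alpha$ be obtained from $\bm$ by
replacing the rows $B$, $C$ with $B\cup C$, $B\cap C$. For $\bl\geq\bm$, put
\[ S_\bl=S\cap\overline{\O_\bl},\qquad
\Phi_\bl=\{\alpha\in\Phi\mid\bm_\alpha\leq\bl\}. \]
Part (4) of the next Lemma is a form of the Carrell--Peterson criterion.
\begin{lemma} \label{slicelemma}
\begin{enumerate}
\item The action map $G_V\times S_\bl\to\overline{\O_\bl}$ is smooth, and
$S_\bl$ is normal and irreducible of dimension $\dim\O_\bl-\dim\O_\bm$.
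\item The nonzero points on the axis of an edge $\alpha$ lie in
$\O_{\bm_\alpha}$.
\item The coordinate projection $\pi:S_\bl\to\C^{\Phi_\bl}$ is finite. In
particular, $\dim S_\bl\leq|\Phi_\bl|$.
\item $\tilde{K}_{\bl,\bm}=1$ if and only if $\dim S_\bl=|\Phi_\bl|$ and
$S_\bl\setminus\{x_\bm\}$ is rationally smooth.
\end{enumerate}
\end{lemma}
\begin{proof}
The map $G_V\times S\to E_V$ is smooth at $(1,x_\bm)$, hence everywhere by
the contraction. So (1) follows from the normality of $\overline{\O_\bl}$
and the connectedness of $S_\bl$. For (2), let $\alpha=(B\prec C)$ and
$z=z_{BC}\neq 0$. Then $v_{C,b_C-1}$ generates a subrepresentation of type
$B\cup C$. If $B\cap C$ is nonempty, $v_{C,b_B-1}-zv_{B,b_B-1}$ generates a
complement of type $B\cap C$ in the span of the two rows.

If all the edge coordinates of $x\in S$ vanish, then $x$ is a direct sum of
companion matrices, and is nilpotent only if $x=x_\bm$. So the fixed point
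set in $S_\bl$ of a subtorus of codimension one is either $\{x_\bm\}$ or the
axis of some $\alpha\in\Phi_\bl$. Now (4) follows from Brion's results. Also
$\pi^{-1}(0)$ contains no $T$-stable curve, so it equals $\{x_\bm\}$, by
Borel's fixed point theorem applied to its weighted projectivization. The
graded Nakayama lemma gives (3).
\end{proof}

It follows that $\leq$ is generated by the relations $\bm<\bm_\alpha$, and
that a multisegment is maximal exactly when it has no edges. We will often
use the inequality
\begin{equation} \label{moveeqn}
[a,b)\oplus[a',b')\leq[a,b')\oplus[a',b)
\quad\text{for }a\leq a'\leq b\leq b',
\end{equation}
which is either such a relation or an equality. Note also that a closed
irreducible subset of $S$ which is a union of sets $S\cap\O_\bn$ must be one
of the $S_\bl$.

For the rest of this section, $n$ is finite. If $R=[a,a+mn+r)$ with
$0\leq r<n$, its \emph{remainder} is $\bar{R}=[a,a+r)$. Put
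\[ h=\min_p d_p,\qquad g=h-\sum_R\lfloor|R|/n\rfloor. \]
Thus $g$ is the least number of remainders in which a label occurs. Call
$p\in\Z$ \emph{minimal} if $d_p=h$. A \emph{gap} is a pair $i<j$ of
consecutive minimal integers; necessarily $j-i\leq n$.
\begin{lemma} \label{gaplemma}
Suppose that $g\geq 1$, and that $\tilde{K}_{\bl,\bm}=1$ for every maximal
$\bl\geq\bm$. Then $g=1$, and every gap $(i,j)$ satisfies one of the
following:
\begin{enumerate}
\item the same intervals of $\bm$ contain $i$ and $j$;
\item exactly one interval $B$ contains $i$ but not $j$, exactly one
interval $C$ contains $j$ but not $i$, they belong to distinct rows, and
$B\prec C$.
\end{enumerate}
\end{lemma}
\begin{proof}
For a gap $(i,j)$, let $D_{ij}(x)=\det(x^{j-i}:V_j\to V_i)$. We first show
that $\cN_V\cap\{D_{ij}=0\}$ is the closure of a maximal orbit of
codimension $h$ in $E_V$.

Let $\bl$ be maximal, and let $G$ be a longest row of $\bl$, with
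$\bar{G}=[i+1,j)$. Since $\bl$ has no edges, no other row has the label $i$
or $j$. So the other rows are short, $\lfloor|G|/n\rfloor=h$, and $(i,j)$ is
a gap. This gap determines $G$. It also determines the other rows, which
give the dense orbit for a dimension vector with a zero entry. By
\eqref{codimeqn}, $\O_\bl$ has codimension $h$. If $(i',j')$ is a gap not
congruent to $(i,j)$, the same intervals of $\bl$ contain $i'$ and $j'$, so
$D_{i'j'}\neq 0$ on $\O_\bl$.

Now $\cN_V$ is defined by the $h$ non-leading coefficients of the
characteristic polynomial of $x^n$ on $V_j$. The last of these is, up to a
scalar, the product of the $D_{ij}$ over the gaps modulo $n$. So for any
gap, $\cN_V\cap\{D_{ij}=0\}$ is defined by $h$ equations, and is therefore a
union of components of $\cN_V$. By the previous paragraph it is a single
component $\overline{\O_\bl}$.

Suppose (1) fails for $(i,j)$, that is, $D_{ij}(x_\bm)=0$. This happens for
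at least one gap. Then $\bl\geq\bm$, and $\dim S_\bl=|\Phi|-g$ by
\eqref{codimeqn}. By Lemma \ref{slicelemma}(4), there are exactly $g$ edges
on whose axes $D_{ij}$ is not identically zero. On the axis of an edge, the
matrix of $x^{j-i}$ differs from that of $x_\bm^{j-i}$ in at most one entry.
This is the coefficient of $v_{B,i}$ in the image of $v_{C,j}$, where
$B\prec C$ represents the edge and $i<a_C\leq j$. Such a matrix can only be
invertible if (2) holds for this $B$ and $C$. So the edge is unique, and
$g=1$.
\end{proof}

\section{Preliminary Lemmas}
The \emph{guards} of an interval $Y$ are the integers $a_Y-1$ and $b_Y$. If
$\bar{Y}=[a,b)$, put $\hat{Y}=[a-1,b+1)$; its first and last elements are
congruent to the guards of $Y$. Two rows or intervals \emph{cover} if every
element of $I$ is a label of one of them. When $n=\infty$, every row is
short and is its own remainder, and no two rows cover.
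\begin{lemma} \label{edgelemma}
Let $X$ and $Y$ be distinct rows of $\bm$.
\begin{enumerate}
\item If $|X|\leq|Y|$, a lift of $X$ is linked to a given lift of $Y$ if and
only if it contains one of its guards.
\item If both rows are long, there is at least one edge between them in each
direction. Otherwise there is at most one in each direction.
\item Let $X$ be short. Then $X$ and $Y$ are multiply joined if and only if
either $X$ and $\bar{Y}$ cover, or $Y$ is long and a lift of $X$ contains
$\hat{Y}$. Two short rows with nested lifts are not joined.
\item If an interval $W'$ is linked to an interval $W\subseteq C$, then
either $W'\subseteq C$ or $W'$ is linked to $C$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) is immediate from the definition of $\prec$, and implies (2). If
$X$ has the labels of both guards of $Y$, it contains one of the two arcs of
$I$ between them, namely $\hat{Y}$ or the complement of $\bar{Y}$. This
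gives (3), where we may assume $|X|\leq|Y|$. In (4), $W'\cup C$ is an
interval and $W'\not\supseteq C$.
\end{proof}

For $A=[a,b)$ and $m\geq 1$, let $A^{[m]}$ be the row with lifts $[a,b+mn)$
and $[a-mn,b)$, and write $A^+=A^{[1]}$. Here we allow $a=b$. For possibly
empty intervals, $[a',b')\subseteq[a,b)$ will mean
$a\leq a'\leq b'\leq b$.
\begin{lemma} \label{shiftlemma}
If $D\subseteq A$, then $A\oplus D^{[m]}\leq A^{[m]}\oplus D$.
\end{lemma}
\begin{proof}
Write $A=[a,b)$ and $D=[a',b')$. After translating $D$, we may assume
$a'<a+n$. Two applications of \eqref{moveeqn} give
\[ [a'-mn,b')\oplus[a,b)\leq[a,b')\oplus[a',b+mn)
\leq[a,b+mn)\oplus[a',b'). \qedhere \]
\end{proof}

\begin{lemma} \label{thinlemma}
\begin{enumerate}
\item $\bm$ is thin if and only if $\Phi$ has a partition into subsets of
rank at most two whose spans are linearly independent.
\item If $\bm$ is thin, at most one pair of rows is multiply joined.
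\item If $\bm$ is thin and has two long rows, then any other row has at most
one edge to these two in total.
\end{enumerate}
\end{lemma}
\begin{proof}
Given such a partition, each circuit lies in one part, and so has three
elements. Conversely, being equal or lying in a common circuit is an
equivalence relation on $\Phi$, whose classes have independent spans
\cite[Chapter 4]{oxley}. Suppose $\bm$ is thin and some class contains
independent roots $\alpha,\beta,\gamma$. There are circuits
$\{\alpha,\beta,\beta'\}$ and $\{\alpha,\gamma,\gamma'\}$, and then
$\{\beta,\beta',\gamma,\gamma'\}$ is a circuit, which is a contradiction.
This proves (1). Two edges between one pair of rows and two edges between
another pair span two planes meeting in the line of $\delta$. So they form a
circuit, which proves (2).

For (3), suppose $X$ has two edges to the long rows $Y$ and $Z$. By (2), $X$
is short and has exactly one edge to each. These two edges, together with
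any two edges between $Y$ and $Z$, lie in a three-dimensional space, and so
must contain a triangle. Hence there are exactly two edges between $Y$ and
$Z$, and we may choose names and lifts so that $Y\prec Z$ and $X$ is linked
to both. Put $c=b_Y-a_Z$. Since neither $Y\prec Z+n$ nor $Y\prec Z-n$, we
have $c<n$ and $\min\{|Y|,|Z|\}\leq c+n$. Up to reflection there are two
cases. If $Y\prec X\prec Z$ and $|Z|\leq c+n$, then $X$ contains $a_Z-1$ and
$b_Y$, and hence $b_Z-n$. If $Y\prec X$ and $Z\prec X$, then $X$ contains
$b_Y$ and $b_Z$, and hence $a_Z+n-1$. Either way $X$ and $Z$ are multiply
joined, a contradiction.
\end{proof}

Thus the edges of a thin multisegment are partitioned into \emph{blocks}
with independent spans. Each block is a single edge, a triangle, or the
\emph{long block}, consisting of all the edges between two long rows. (By
part (3), no edge of the long block lies in a triangle.)

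\begin{lemma} \label{uplemma}
If $\bm$ is thin and $\bn\geq\bm$, then $\bn$ is thin.
\end{lemma}
\begin{proof}
We may assume $\bn=\bm_\alpha$, where $\alpha=(B\prec C)$. Put $U=B\cup C$
and $J=B\cap C$, and regard $\Phi'=\Phi(\bn)$ as lying in the same space as
$\Phi$ by setting $\eps_U=\eps_B$ and $\eps_J=\eps_C$. We construct an
injective map $\phi$ from (most of) $\Phi'$ to $\Phi$, such that
$\phi(\beta)\equiv\beta$ modulo $\alpha$. It is the identity on the edges
which meet neither $U$ nor $J$. For an interval $W$ of a third row, put
\begin{align*}
\phi(W\prec J)&=(W\prec C), &
\phi(W\prec U)&=\begin{cases}(W\prec B)&\text{if }b_W<b_B,\\
(W\prec C)&\text{if }b_W\geq b_B,\end{cases}\\
\phi(J\prec W)&=(B\prec W), &
\phi(U\prec W)&=\begin{cases}(C\prec W)&\text{if }a_W>a_C,\\
(B\prec W)&\text{if }a_W\leq a_C.\end{cases}
\end{align*}
The edges between the rows $U$ and $J$ correspond to the elements of $J$
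congruent to $a_B-1$ or to $b_C$. If $B$ and $C$ are short, there are none.
If $B$ is long and $C$ is short, there is at most one, of the form
$J\prec U+mn$ with $m\geq 1$, and we send it to $C\prec B+mn$. The reflected
case is similar. If both are long, we leave $\phi$ undefined on these edges,
which lie in the span of the long block.

Let $\Phi_1,\Phi_2,\dots$ be the blocks of $\Phi$, with $\alpha\in\Phi_1$.
For $s\neq 1$ put $\Phi_s'=\phi^{-1}(\Phi_s)$. The rest of $\Phi'$ lies in
the span of $\Phi_1$. By Lemma \ref{thinlemma}(1), it suffices to show that
$\alpha$ is not in the span of $\Phi_s'$ for $s\neq 1$. Indeed, this span
then has dimension at most two, and independence of the spans follows by
reducing modulo the span of $\Phi_1$. The assertion is clear if
$|\Phi_s'|\leq 2$, or if $\Phi_s$ meets neither of the rows $B$, $C$. In the
other cases we must show that $\Phi_s'$ lies in a plane. Up to reflection
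there are three of them.

\textbf{Case 1:} $\Phi_s$ is the long block, joining $B$ to a row $W$.
Then $C$ is short. If $J\prec W$ for some lift $W$, then $C\prec W$, which
contradicts Lemma \ref{thinlemma}(3). So all edges of $\Phi_s'$ join $U$ to
$W$.

\textbf{Case 2:} $\Phi_s$ is a triangle on $B,W,W'$ which misses the row of
$C$. Neither $W$ nor $W'$ is linked to $C$, since $\alpha\notin\Phi_s$. If
$\Phi_s'$ is not a triangle, then (say) $J\prec W$, while $W'$ is linked to
$U$. The first condition forces $W\subseteq C$. By Lemma \ref{edgelemma}(4),
$W'\subseteq C\subseteq U$, a contradiction.

\textbf{Case 3:} $\Phi_s$ is a triangle meeting both rows. Its edge between
them is in the image of $\phi$, so we may assume that $B$ is long, $C$ is
short, and the vertices are $C$, $B'=B+mn$ and $W$, where
$a_{B'}-1\in J$. By Lemma \ref{thinlemma}(2), $W$ has only one edge to each
of the rows $B$ and $C$. So $W$ and $W\cup C$ are short. As $W\cup C$
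contains $a_{B'}-1$, it does not contain $b_{B'}$, and therefore
$W\prec B'$. Now $W$ is short, contains $a_{B'}-1$, and does not contain
$b_B$, so $W\subseteq B\subseteq U$. Thus the preimage of the edge between
$W$ and $C$ joins $W$ to $J$, and $\Phi_s'$ is the triangle on $J$, $U+mn$,
$W$.
\end{proof}

\section{Multisegments with Few Rows}
In this section $2\leq n\leq\infty$, and we call $\bm$
\emph{multiplicity-free} if $M_\bm$ is.
\begin{lemma} \label{heredlemma}
Let $\bm$ be multiplicity-free.
\begin{enumerate}
\item Every $\bn\geq\bm$ is multiplicity-free.
\item Every multisegment obtained by deleting rows from $\bm$ is
multiplicity-free.
\item Any choice of one lift of each row gives a multiplicity-free
multisegment for the linear quiver.
\item If $\bl\geq\bm$ is aperiodic, then $\dim S_\bl=|\Phi_\bl|$. If
moreover $\Phi_\bl=\Phi$, then $\bl$ has no edges.
\end{enumerate}
\end{lemma}
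\begin{proof}
Part (1) follows from \eqref{monoeqn} and \eqref{multeqn}, and (2) from the
exactness and transitivity of induction. In (3), $M_\bm$ is the
specialization at $\zeta$ of the module defined by the lifts at a generic
parameter. The decomposition map sends each simple module to the class of a
nonzero module, so a repeated factor at the generic parameter would give one
in $M_\bm$. The first assertion of (4) is Lemma \ref{slicelemma}(4). If
$\Phi_\bl=\Phi$ and $\bl<\bl'$, we would have
$|\Phi|=\dim S_\bl<\dim S_{\bl'}\leq|\Phi|$.
\end{proof}

The two configurations in the next proof give the same quadric cone as the
two singular Schubert varieties of $GL_4$.
\begin{lemma} \label{squarelemma}
If four intervals of distinct rows of $\bm$ are linked in a cycle, then
$\bm$ is not multiplicity-free.
\end{lemma}
\begin{proof}
By Lemma \ref{heredlemma}, we may assume that $n=\infty$ and that there are
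no other rows. If $A\prec B\prec B'\prec C$ and $A\prec C$, then all six
pairs are linked. So in every case we can name the intervals so that one of
the following holds:
\begin{enumerate}
\item[(a)] each of $A,A'$ precedes each of $C,C'$;
\item[(b)] $A\prec B\prec C$ and $A\prec B'\prec C$.
\end{enumerate}
If one of the pairs $\{A,A'\}$, $\{B,B'\}$, $\{C,C'\}$ is linked, replacing
it by its union and intersection preserves (a) or (b). So we may assume that
these pairs are not linked.

In case (a), let $i=\max\{a_A,a_{A'}\}$ and $j=\min\{b_C,b_{C'}\}-1$. On
$S$, the determinant of $x^{j-i}:V_j\to V_i$ is
$z_{AC}z_{A'C'}-z_{AC'}z_{A'C}$. In case (b), the power of $x$ mapping the
line $V_{b_C-1}$ to the line $V_{a_A}$ is
$z_{AC}+z_{AB}z_{BC}+z_{AB'}z_{B'C}$, where the first term is present only
if $A\prec C$. When it is present, the power of $x$ mapping $V_{b_A}$ to
$V_{a_C-1}$ has determinant $\pm z_{AC}$. The vanishing of these functions
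is a $G_V$-invariant condition. So in each case some $S_\bl$ is a
three-dimensional quadric cone containing four axes, contrary to Lemma
\ref{heredlemma}(4).
\end{proof}

\begin{lemma} \label{coverlemma}
Let $\bm=X\oplus Y\oplus Z$ be multiplicity-free. If $X$ is short and $X$
and $\bar{Y}$ cover, then $Z$ is short and $\bm$ is thin.
\end{lemma}
\begin{proof}
We have $g\geq 1$. A maximal multisegment has no edges and so is aperiodic;
hence Lemma \ref{gaplemma} applies, and $g=1$. Say that an interval $A$
\emph{starts} in the gap $(i,j)$ if $i<a_A\leq j$, and \emph{ends} in it if
$i<b_A\leq j$. Suppose $A$ contains some minimal integer. If it starts in
the gap, it contains $j$ but not $i$; if it ends there, it contains $i$ but
not $j$. So by Lemma \ref{gaplemma}, a row containing a minimal integer
cannot have both a lift starting and a lift ending in the same gap.

Since $g=1$, $\bar{Z}$ contains no minimal integer, so it starts and ends in
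one gap. Hence $Z$ contains no minimal integer, and $Z=\bar{Z}$ is short.
Each of $X$ and $Y$ does contain a minimal integer. For otherwise it would
lie inside a gap, and by the covering hypothesis the other would contain a
minimal integer and have lifts starting and ending in that gap.

An interval of $X$ or $Y$ which precedes $Z$ ends in the gap of $Z$, and one
which follows $Z$ starts there. By Lemma \ref{gaplemma}, $Z$ lies on at most
two edges, and if there are two then they belong to a triangle. As there are
just two edges between $X$ and $Y$, $\bm$ is thin.
\end{proof}

\begin{lemma} \label{leaflemma}
Let $\bm=X\oplus Y\oplus Z$, where $X$ is short, $Y$ is long, and
$\hat{Y}\subseteq X\subseteq Z$ for suitable lifts. Suppose there are no
edges between $X$ and $Z$, and exactly two between $Y$ and $Z$. Then $\bm$
is not multiplicity-free.
\end{lemma}
\begin{proof}
Write $\bar{Y}=[a,b)$, $Y=\bar{Y}^{[m]}$ and $X=[c,e)$, so that
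$c<a\leq b<e$. Put
\[ \bl=Z^{[m]}\oplus[c,b)\oplus[a,e). \]
This has an edge, and is aperiodic because $n>|X|\geq 2$ and only its first
row is long. By Lemma \ref{heredlemma}(4), it suffices to show that
$\bm_\alpha\leq\bl$ for each of the four edges $\alpha$. By reflection, we
need only treat the two edges which leave $Y$.

The edge from $Y$ to $X$ gives $[a,e)^{[m]}\oplus[c,b)\oplus Z$, which is
$\leq\bl$ by Lemma \ref{shiftlemma}. For the other, choose the lift
$Z=[c',e')\supseteq X$ with $c'$ maximal. Then $c'+n>c$, and
$c'+n-1\notin X$, so $c'+n>a$. Hence the edge from $Y$ to $Z$ is
$[a-mn,b)\prec Z$. By \eqref{moveeqn}, it gives
\[ [c',b)\oplus[a,e'+mn)\oplus[c,e)
\leq[c',b)\oplus[c,e'+mn)\oplus[a,e)\leq\bl. \qedhere \]
\end{proof}

\begin{lemma} \label{threelemma}
A multiplicity-free multisegment with three rows is thin.
\end{lemma}
\begin{proof}
Let $\bm$ be a counterexample which is maximal for $\leq$ among
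counterexamples. By Lemma \ref{heredlemma}(1), every $\bm_\alpha$ is thin.
Since $\bm$ has a circuit with four elements, every row lies on at least two
edges and some pair of rows is multiply joined. By Lemma \ref{coverlemma},
no short row covers with the remainder of another row. So by Lemma
\ref{edgelemma}(3), if a short row $X$ is multiply joined to $Y$, then $Y$
is long and a lift of $X$ contains $\hat{Y}$. In particular there is a long
row.

\textbf{Case 1:} there is only one long row $Y$.\newline
One short row, say $X$, has a lift containing $\hat{Y}$. The other, $Z$, has
at most one edge to $X$, so it has a lift containing an end of $\hat{Y}$. If
$Z$ had only one edge to $Y$, it would be joined to $X$, so these lifts of
$X$ and $Z$ would be linked. Then $\Phi$ would consist of a triangle and one
more edge, and $\bm$ would be thin. So we may take $Z\supseteq\hat{Y}$ as
well. If $X$ and $Z$ are linked, then $X\cup Z$ and $X\cap Z$ are short and
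contain $\hat{Y}$, so the corresponding $\bm_\alpha$ is not thin, by Lemma
\ref{thinlemma}(2). Hence they are nested, which contradicts Lemma
\ref{leaflemma}.

\smallskip
Before the other cases, consider any two long rows $Y$, $Z$ of $\bm$, with
$|Y|\geq|Z|$. If there were two edges between them in the same direction,
one of these edges $\alpha$ would have a long intersection. The two new rows
of $\bm_\alpha$ would be long, with the same guards as before. So the third
row would have at least two edges to them, contrary to Lemma
\ref{thinlemma}(3). Hence there are exactly two edges between $Y$ and $Z$.
By Lemma \ref{edgelemma}(1), $Z=\bar{Z}^+$, and no guard of $Y$ is congruent
to an element of $\bar{Z}$. Write $\bar{Y}=[a,b)$, $Y=\bar{Y}^{[m]}$ and
$\bar{Z}=[a',b')$, with $a\leq a'<a+n$. Then either
\[ a\leq b<a'\leq b'<a+n\qquad\text{or}\qquad a\leq a'\leq b'\leq b. \]
Call the pair \emph{separated} or \emph{concentric} accordingly. The edge
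from $Z$ to $Y$ replaces $Y\oplus Z$ by
\begin{equation} \label{paireqn}
[a,b')\oplus[a'-n,b+mn).
\end{equation}
For a concentric pair this is $\leq Y^+\oplus\bar{Z}$, as in the proof of
Lemma \ref{shiftlemma}. By reflection the same bound holds for the edge from
$Y$ to $Z$.

\textbf{Case 2:} some pair $Y$, $Z$ is separated.\newline
The second row of \eqref{paireqn} is long. Its guards are congruent to
$a'-1$ and $b$, which both lie in the first row, so the two are multiply
joined. By Lemma \ref{thinlemma}(2), the third row $X$ is short and does not
have both labels $b$ and $a'-1$. By reflection, it does not have both labels
$b'$ and $a-1$. But it has at least two of the labels $a-1,b,a'-1,b'$, which
occur in this cyclic order. So it has exactly the first two or exactly the
last two. Thus $X$ is multiply joined to one of $Y$, $Z$ and is not joined
to the other, which therefore has a lift containing $X$. This contradicts
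Lemma \ref{leaflemma}.

\textbf{Case 3:} all three rows are long, and all pairs are concentric.
\newline
Let $|Y|\geq|Z|\geq|X|$, and put $\bl=Y^+\oplus Z\oplus\bar{X}$. Every
$\bm_\alpha$ is bounded above by one of
\[ \bl,\qquad Y^+\oplus\bar{Z}\oplus\bar{X}^+,\qquad
Y\oplus Z^+\oplus\bar{X}. \]
The last two are $\leq\bl$ by Lemma \ref{shiftlemma}, since
$\bar{X}\subseteq\bar{Z}$ and $Z\subseteq Y$. Now $\bl$ has two long rows,
hence an edge, and is aperiodic because its rows have distinct lengths. This
contradicts Lemma \ref{heredlemma}(4).

\textbf{Case 4:} $Y$, $Z$ are concentric and the third row $X$ is short.
\newline
As $X$ and $\bar{Y}$ do not cover, some $s$ with $b\leq s<a+n$ is not a
label of $X$. Choose the lift $X=[c,e)$ with $s-n<c<e\leq s$. The edges at
$X$ correspond to the terms of the sequence
\[ a-1\leq a'-1<b'\leq b \]
which lie in $X$, and there are at least two. If $X$ contains neither $a-1$
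nor $b$, then $\hat{Z}\subseteq X\subseteq Y$, contrary to Lemma
\ref{leaflemma}. So by reflection we may assume that $b\in X$, and hence
$b'\in X$. Put
\[ \br=[\min\{c,a'\},e)\oplus[\max\{c,a'\},b'),\qquad\bl=Y^+\oplus\br. \]
The first row of $\br$ is short and contains $b$, so $\bl$ has an edge. The
rows of $\bl$ have distinct lengths, so it is aperiodic. It remains to show
that $\Phi_\bl=\Phi$.

By \eqref{moveeqn}, both $\bar{Z}\oplus X$ and $[a',e)\oplus[c,b')$ are
$\leq\br$. The first of these facts deals with the edges between $Y$ and
$Z$. The edge from $Z$ to $X$ gives $Y\oplus[a',e)^+\oplus[c,b')$, which is
$\leq\bl$ by Lemma \ref{shiftlemma}, as $[a',e)\subseteq[a,b+mn)$. The edge
from $Y$ to $X$ gives
\begin{align*}
[a-mn,e)\oplus[a',b'+n)\oplus[c,b)
&\leq[a-mn-n,b')\oplus[a',e)\oplus[c,b)\\
&\leq Y^+\oplus[a',e)\oplus[c,b')\leq\bl.
\end{align*}
Finally, if there are edges leaving $X$, then $c<a'$ and
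$\br=X\oplus\bar{Z}$, and the reflections of the last two calculations apply
to them. Again we have contradicted Lemma \ref{heredlemma}(4).
\end{proof}

\section{Proof of Theorems \ref{mainthm} and \ref{localthm}}
If $n\geq 2$, then (1) implies (3) in Theorem \ref{mainthm}, by
\eqref{multeqn}. If $n=1$, the value $\tilde{K}_{\bl,\bm}(1)$ is a Kostka
number \cite{green}. For $\bm$ with $k\geq 3$ rows and $\bl=(d-1,1)$ it
equals $k-1$. So in this case (1) forces $k\leq 2$, and hence (2). Two
implications remain.

\begin{proof}[Proof that \textup{(3)} implies \textup{(2)}]
Let $\bm$ be multiplicity-free and not thin, with as few rows as possible.
By Lemma \ref{threelemma} it has at least four rows. Call a circuit
\emph{large} if it has more than three elements. By Lemma
\ref{heredlemma}(2), every large circuit meets every row. So each row lies
on at least two edges, and any three rows form a thin multisegment.

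Suppose first that some edge $\alpha=(B\prec C)$ has $U=B\cup C$ short, and
choose $\alpha$ with $|U|$ minimal. By Lemma \ref{edgelemma}(3), it is the
only edge between these two rows. We claim that every interval $W$ of a
third row which is linked to $B$ or $C$ is linked to $U$. If not, then
$W\subseteq U$ by Lemma \ref{edgelemma}(4), and by reflection we may assume
that $W$ is linked to $B$. By minimality $B\cup W=U$, so $B\prec W$ and
$b_W=b_C$. Exchanging $W$ and $C$ if necessary, assume $C\subseteq W$. Now
$C$ is linked to an interval $W'\neq B$ of another row. By Lemma
\ref{edgelemma}(3), this row is not that of $B$ or of $W$. By minimality
$W'\not\subseteq W$, so $W'$ is linked to $W$. The cycle $B,C,W',W$
contradicts Lemma \ref{squarelemma}, and the claim follows.

Let $\bn$ be obtained from $\bm$ by replacing the two rows $B$, $C$ with the
single row $U$. It is multiplicity-free, by parts (1) and (2) of Lemma
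\ref{heredlemma}. By the claim, reduction modulo $\alpha$ sends every root
in $\Phi\setminus\{\alpha\}$ to a root of $\bn$, up to sign. We show that
$\bn$ has a large circuit, contrary to the choice of $\bm$.

Let $K$ be a large circuit of $\bm$. If $\alpha$ is not in its span, its
image is a large circuit. Otherwise $|K|\geq 5$. Indeed, a circuit with four
elements which meets four rows is either a cycle excluded by Lemma
\ref{squarelemma}, or consists of two disjoint double edges; in the latter
case its span contains no edge between any other pair of rows. If
$\alpha\notin K$, choose a circuit $K_1\subseteq K\cup\{\alpha\}$ containing
$\alpha$, and a second such circuit $K_2$ which omits some element of
$K_1\cap K$. Eliminating $\alpha$ from the two relations shows that
$K\subseteq K_1\cup K_2$, so one of $K_1$, $K_2$ is large. We may therefore
assume $\alpha\in K$. As before $|K|\geq 5$, so the image of
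$K\setminus\{\alpha\}$ is a large circuit of $\bn$.

We are left with the case where every edge has a long union. Then two short
rows which are joined must cover, and are multiply joined. Suppose such a
pair exists. By Lemma \ref{coverlemma} all rows are short, so by Lemma
\ref{thinlemma}(2), applied to triples of rows, $\Gamma(\bm)$ is a disjoint
union of double edges. Take a longest row $Z$ and a joined pair $X$, $Y$ not
including it. Since $X$ and $Y$ cover, one of them is joined to $Z$ by Lemma
\ref{edgelemma}(1), which is absurd. So short rows are joined only to long
rows. There are at most two long rows, hence at least two short rows, and
each short row has at least two edges to the long ones. Thus some triple of
rows violates part (2) or (3) of Lemma \ref{thinlemma}.
\end{proof}

\begin{proof}[Proof that \textup{(2)} implies \textup{(1)}]
Let $\bm$ be thin and $\bl>\bm$. By Lemma \ref{uplemma} and descending
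induction on $\bm$, we may assume that $S_\bl\setminus\{x_\bm\}$ is
rationally smooth. Put $\Psi=\Phi_\bl$. By Lemma \ref{slicelemma}, it is
enough to prove that $\dim S_\bl\geq|\Psi|$.

Let $\Psi_1,\Psi_2,\dots$ be the nonempty intersections of $\Psi$ with the
blocks. Let $P=\pi(S_\bl)$, a closed irreducible $T$-stable subset of
$\C^\Psi$ containing all the axes. Call $F\subseteq\Psi$ a \emph{face} if
some one-parameter subgroup of $T$ has weight zero on $F$ and positive
weights on $\Psi\setminus F$. Taking limits shows that $P\cap\C^F$ is then
the projection of $P$ to $\C^F$, so it is irreducible. Since the blocks have
independent spans, each $\Psi_s$ is a face.

We claim that $\C^{\Psi_s}\subseteq P$. Suppose first that $\Psi_s$ is not
in the long block. It is then linearly independent, or a triangle
$\{\beta,\beta',\beta+\beta'\}$. Every $T$-eigenfunction on $\C^{\Psi_s}$
is, up to a scalar, a product of coordinates and (for a triangle) functions
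$z_{\beta+\beta'}-cz_\beta z_{\beta'}$. None of these factors vanishes on
all the axes, so the prime ideal of $P\cap\C^{\Psi_s}$ is zero.

Next suppose there is a long block $\Phi^\circ$, and let $\bm^\circ$ consist
of the two long rows. There is a one-parameter subgroup with weight zero on
$\Phi^\circ$, hence on $\delta$, and positive weights on the other edges. It
defines a retraction $r$ of $S_\bl$ onto the closed subset $S^\circ$ where
the coordinates of the other edges vanish. So $S^\circ$ is irreducible. Its
points are direct sums of a point of the slice at $\bm^\circ$ and a fixed
representation, and membership in $S^\circ$ depends only on the orbit of the
first summand. Hence $S^\circ$ is the slice at $\bm^\circ$ of some
$\overline{\O_{\bl^\circ}}$. By \cite[Theorem 3.1]{tworow} we have
$\tilde{K}_{\bl^\circ,\bm^\circ}=1$, so
$\dim S^\circ=|\Psi\cap\Phi^\circ|$ by Lemma \ref{slicelemma}(4). As $\pi$
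is finite, the claim follows in this case too.

Choose $\alpha\in\Psi_1$ on an extreme ray of the cone generated by
$\Psi_1$. For $s\neq 1$, the set $F=\{\alpha\}\cup\Psi_s$ is a face. The
irreducible set $P\cap\C^F$ contains the hyperplane $\C^{\Psi_s}$ and the
axis of $\alpha$, so it is all of $\C^F$. Now a plane $\Pi$ through $\alpha$
meets $\Psi$ either inside $\Psi_1$, or in a pair $\{\alpha,\beta\}$. In
both cases we have shown that $\C^{\Psi\cap\Pi}\subseteq P$.

Let $H$ be the identity component of $\ker\alpha$. Its fixed point set in
$S_\bl$ is the axis of $\alpha$; let $y\neq x_\bm$ lie on this axis. The
subtori of codimension one in $H$ are the connected kernels $H_\Pi$ of the
rational planes $\Pi$ through $\alpha$. Because $\pi$ has finite fibres,
$H_\Pi$ fixes $\pi^{-1}(\C^{\Psi\cap\Pi})$ pointwise, and for the same
reason $y$ is the only point over $\pi(y)$. Some component of
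$\pi^{-1}(\C^{\Psi\cap\Pi})$ maps onto $\C^{\Psi\cap\Pi}$, and it must
contain $y$. Hence $\dim_y S_\bl^{H_\Pi}\geq|\Psi\cap\Pi|$. Since $S_\bl$ is
rationally smooth at $y$, equation \eqref{brioneqn} gives
\[ \dim S_\bl-1\geq\sum_\Pi(|\Psi\cap\Pi|-1)=|\Psi|-1. \qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{localthm}]
Keep the notation of the last proof. If there is no long block, let
$\Phi^\circ$ be empty and $S^\circ$ a point. The map
\[ f:S_\bl\to S^\circ\times\C^{\Psi\setminus\Phi^\circ} \]
given by $r$ and the coordinate projection is finite. It is surjective
because $\dim S_\bl=|\Psi|$, and its target is normal. So if $f$ is
injective it is an isomorphism, and the Theorem follows from Lemma
\ref{slicelemma}(1).

Let $\gamma$ be an edge outside $\Psi\cup\Phi^\circ$. On $S_\bl$, the
coordinate $z_\gamma$ satisfies a monic $T$-homogeneous equation whose
coefficients are polynomials in the $z_\beta$, $\beta\in\Psi$. A monomial in
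these can have the same weight as $z_\gamma^j$, with $j\geq 1$, only if
$\gamma=\beta+\beta'$ in a triangle and the monomial is
$(z_\beta z_{\beta'})^j$. As $S_\bl$ is irreducible, $z_\gamma$ is zero or a
constant multiple of $z_\beta z_{\beta'}$. So $f(x)$ determines all the edge
coordinates of $x$.

If there are no long rows there are no loops, and if there are two then $r$
records the loop coordinates. Suppose there is one long row $R$, with loop
coordinates $z_1,z_2,\dots$. Then
\[ \det(t-x)=Q_0(t)-Q_1(t)\sum_j z_jt^{|R|-jn}, \]
where $Q_0$ and $Q_1$ depend only on the edge coordinates, and $Q_1\neq 0$
is the characteristic polynomial of the diagonal block of $x$ belonging to
the short rows. Since $\det(t-x)=t^d$, the $z_j$ are determined as well.
\end{proof}

\end{document}
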